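\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1]{\medskip\noindent{\it Proof of #1:\/} }
 {\nobreak\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{\lambda}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\HR}{\mathcal H}

\title{Two limit theorems for hook products\\ from one integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Borodin and van Moerbeke found two limits for the expected product
of the hook lengths in a vertical strip of the RSK shape of a random word.
One is a moment of the $\chi^2$-distribution. The other, for words of Poisson
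length, is a matrix integral governed by Painlev\'e IV. This note gives a
short elementary proof of both theorems. The limits are obtained by dominated
convergence in a single integral over $[0,1]^p$, which is derived in a few
lines. The Painlev\'e equation is obtained by setting the determinant of a
rank-one $2\times2$ matrix equal to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi$ be a uniformly random word of length $\ell$ in the letters
$1,\ldots,p$. Its RSK shape $\lb$ is a partition of $\ell$ with at most $p$
rows. The law of $\lb$ and its Poissonization, with parameter $x>0$, are
\[
P^{\ell,p}(\lb)=\frac{f^\lb\,{\bf s}_\lb(1^p)}{p^\ell},\qquad
P_{x,p}(\lb)=e^{-px}\frac{(px)^{|\lb|}}{|\lb|!}P^{|\lb|,p}(\lb),
\]
with expectations $E^{\ell,p}$ and $E_{x,p}$. Writing
$\Delta(z)=\prod_{i<j}(z_i-z_j)$ and $l_i=\lb_i+p-i$, the two tableau counts
are given by \cite{Stanley}
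\begin{equation}\label{counts}
f^\lb=\frac{|\lb|!\,\Delta(l)}{\prod_{i=1}^p l_i!},\qquad
{\bf s}_\lb(1^p)=\frac{\Delta(l)}{\prod_{j=0}^{p-1}j!}.
\end{equation}

Fix integers $q\ge p\ge1$. For $n\ge p+q$, put
\[
a=q-p,\qquad N=n-p,
\]
and let $\mu$ be the rectangle with $p$ rows of length $N$. With
$h^\lb_{ij}=\lb_i+\lb^\top_j-i-j+1$ the hook length, the random variable under
study is
\[
H(\lb)=I_{\{\lb\supseteq\mu\}}
 \prod_{\substack{(i,j)\in\lb\\ n-q<j\le n-p}}h^\lb_{ij}.
\]
Both limits will be read off from the integral
\[
J(x)=\int_{[0,1]^p}\Delta(y)^2\prod_{i=1}^p
 e^{xy_i}y_i^{a}(1-y_i)^{N-q}\,dy_i .
\]
By Weyl's integration formula,\footnote{A generic $p$-plane is the graph of an
$(n-p)\times p$ matrix $Z$. Under the invariant measure $d\rho$, normalized as
in \cite[Theorem 1.1]{AvM}, the eigenvalues $y_i$ of $(I+Z^\dag Z)^{-1}$ are
distributed as $\Delta(y)^2\prod(1-y_i)^{n-2p}dy_i$. Moreover
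$\det(Z^\dag Z)^{-1}=\prod y_i/(1-y_i)$. Formula (\ref{grass}) serves only to
put the result in the notation of \cite{ABvM}.} this is the same as
\begin{equation}\label{grass}
J(x)=\int_{Gr(p,\BC^n)}e^{x\Tr(I+Z^\dag Z)^{-1}}
 \det(Z^\dag Z)^{-(q-p)}\,d\rho(Z).
\end{equation}
The following identity is due to Adler and van Moerbeke \cite{AvM}. It is
proved directly in section 3.

\begin{proposition}\label{exact}
With $\tilde c^{\,-1}=\prod_{i=1}^p i!\,(n-q-i)!$, one has
\begin{equation}\label{gen}
e^{px}E_{x,p}(H)=\sum_{\ell\ge pN}\frac{(px)^\ell}{\ell!}E^{\ell,p}(H)
=\tilde c\,x^{pN}J(x).
\end{equation}
\end{proposition}

The next three statements are the limit theorems of Adler, Borodin and van
Moerbeke \cite{ABvM}, with the same numbering. Let $Z_m$ be a $\chi^2$
variable of parameter $m$. Thus $\frac12Z_{2m}$ has density proportional to
$u^{m-1}e^{-u}$ on $u>0$, and
$\frac1{k!}E\bigl((\frac12Z_{2m})^k\bigr)=\binom{m+k-1}{k}$.

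\begin{theorem}\label{chi}
For each integer $k\ge0$,
\[
\lim_{n\to\infty}n^{\frac{p^2-1}2}E^{pN+k,p}(H)=c_{p,q,k}:=
\frac{\sqrt p\,\prod_{j=1}^p(q-j)!}{(2\pi)^{\frac{p-1}2}\,k!}\,
E\Bigl(\bigl(\tfrac12Z_{2pq}\bigr)^k\Bigr).
\]
\end{theorem}

Denote by $d_1(\pi)$ the greatest length of a strictly decreasing subsequence
of $\pi$, and by $i_r(\pi)$ the greatest total length of $r$ disjoint weakly
increasing subsequences.

\begin{corollary}\label{words}
For fixed $k\ge0$ and $N\to\infty$,
\begin{align*}
P^{pN+k,p}(\lb_p\ge N)
&=P^{pN+k,p}\bigl(d_1(\pi)=p,\ i_{p-1}(\pi)\le N(p-1)+k\bigr)\\
&\sim c_{p,p,k}\,N^{-\frac{p^2-1}2}.
\end{align*}
\end{corollary}

For the Poissonized limit, let $\HR_p$ be the space of $p\times p$ Hermitian
matrices, and $\HR_p[s,\infty)$ the subset of those with spectrum in
$[s,\infty)$.

\begin{theorem}\label{main}
Fix $s\in\BR$. Let $x\to\infty$, and let the integer $n$ vary so that
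$(n-p-x)/\sqrt{2x}\to s$. Then, with
$\hat c=2^{p(p-q)/2}\,\tilde c$,\footnote{In the arXiv version of \cite{ABvM},
the ratio of matrix integrals is preceded by a factor $p!$. This is a slip:
for $q=p$ the left side is a limit of probabilities, while the ratio tends to
$1$ as $s\to-\infty$. In the proof given there, $p!$ multiplies an integral
over ordered eigenvalues, in agreement with (\ref{limit}).}
\begin{align}
\lim\frac{E_{x,p}(H)}{(2x)^{\frac{p(q-p)}2}}
&=\lim\ \hat c\,e^{-px}x^{p(n-\frac{p+q}2)}
 \int_{Gr(p,\BC^n)}\frac{e^{x\Tr(I+Z^\dag Z)^{-1}}}{\det(Z^\dag Z)^{q-p}}
 \,d\rho(Z)\notag\\
&=\frac{\int_{\HR_p[s,\infty)}\det(M-sI)^{q-p}e^{-\Tr M^2}dM}
 {\int_{\HR_p}e^{-\Tr M^2}dM}\label{limit}\\
&=c\,\exp\int_0^sh(y)\,dy,\notag
\end{align}
where $c>0$ does not depend on $s$, and $h(y)$ solves the Painlev\'e IV equation
\begin{equation}\label{P4}
h'''+6h'^2-4\bigl(y^2+2(q-2p)\bigr)h'+4yh-8(q-p)p=0.
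\end{equation}
\end{theorem}

Equation (\ref{P4}) is established in section 2, Theorem \ref{chi} and
Corollary \ref{words} in section 4, and the limit (\ref{limit}) in section 5.
The tools are Stirling's formula, Heine's formula for orthogonal polynomials,
and Andr\'eief's identity
\begin{equation}\label{And}
\frac1{p!}\int\det[\phi_i(t_k)]\det[\psi_j(t_k)]\prod_{k=1}^pd\nu(t_k)
=\det\Bigl[\int\phi_i\psi_j\,d\nu\Bigr]_{i,j=0}^{p-1}.
\end{equation}
The last holds for any $\sigma$-finite measure $\nu$ making each
$\phi_i\psi_j$ integrable, as one sees by expanding the determinants.

\medskip

In \cite{ABvM}, Theorem \ref{chi} is deduced from a hypergeometric expansion
over partitions, taken from \cite{AvM}, and the Cauchy identity. Theorem
\ref{main} is deduced from the convergence of random shapes to the GUE
\cite{Johansson,TWwords}, an estimate for hook products, the Virasoro
constraints and the KP equation. None of these is needed here, and neither are
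the Painlev\'e V results of \cite{ABvM}, which we do not treat. The idea of
reaching a GUE limit for words through an exact random matrix integral appears
in Tracy and Widom \cite{TWwords}, for the longest increasing subsequence.

The differential equation of section 2 is due to Tracy and Widom \cite{TW}
for $a=0$, and to Forrester and Witte \cite{FW} in general. The closest
derivation to ours is that of Min and Chen \cite{MC}, written for $a>0$; see
also \cite{BVA,CF,CJ}. It rests on relations that Filipuk, Van Assche and Zhang
\cite{FVZ} obtained from ladder operators and their compatibility conditions.
Our identities (\ref{one})--(\ref{three}) are equivalent to relations used
there, and the final elimination is the one in \cite{MC}. The simplification
is that each identity is read off directly from two orthogonal polynomials,
with no ladder operators and no summation over the degree. The case $a=0$,
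that is $q=p$, needs no separate treatment. The rank-one matrix below plays
the part of the residue at $z=s$ in the differential system for semi-classical
orthogonal polynomials \cite{Magnus}, though we do not construct that system.

\section{Painlev\'e IV for a Hermitian matrix integral}

In this section $a>-1$ may be any real number. Put
\[
T(s)=\int_{[s,\infty)^p}\Delta(z)^2\prod_{i=1}^p(z_i-s)^ae^{-z_i^2}dz_i,
\qquad h=T'/T .
\]

\begin{theorem}\label{sigma}
The function $h(s)$ satisfies, on all of $\BR$,
\begin{gather}
h''^2=4(h-sh')^2-4h'(h'-2a)(h'+2p),\label{second}\\
h'''+6h'^2-4\bigl(s^2+2(a-p)\bigr)h'+4sh-8ap=0.\label{third}
\end{gather}
\end{theorem}

\begin{pf}{Theorem \ref{sigma}}
For a polynomial $f(z)$, whose coefficients may depend smoothly on $s$, set
\[
\la f\ra=\int_s^\infty f(z)(z-s)^ae^{-z^2}dz,\qquad L(f)=\la 2zf-f_z\ra .
\]
Subscripts denote partial derivatives, and primes denote $d/ds$. We have
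\begin{equation}\label{rules}
\la f\ra'=\la f_s\ra-L(f),\qquad L\bigl((z-s)f\bigr)=a\la f\ra .
\end{equation}
For the first rule, substitute $z=s+y$ and differentiate under the integral.
The second says that the $z$-derivative of $f(z)(z-s)^{a+1}e^{-z^2}$
integrates to zero.

Let $P$ and $Q$ be the monic orthogonal polynomials for $\la\cdot\ra$ of
degrees $p$ and $p-1$, and put $A=\la P^2\ra$, $B=\la Q^2\ra$. Let
$\mathbb E$ be the average with respect to the integrand of $T$, normalized to
mass one. Heine's formula \cite[\S2.2]{Szego} states that
$P(z)=\mathbb E\prod_i(z-z_i)$, and similarly for $Q$ with $p-1$ variables.
In particular the coefficients are smooth in $s$. The substitution
$z_i=s+y_i$ shows that $T$ is real analytic and that
$h=-2\,\mathbb E\sum z_i$. Hence
\[
P=z^p+\tfrac12h\,z^{p-1}+\cdots .
\]
Apply the first rule in (\ref{rules}) to $P^2$, $Q^2$ and $PQ$. By orthogonality,
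\begin{equation}\label{values}
L(P^2)=-A',\qquad L(Q^2)=-B',\qquad L(PQ)=\tfrac12h'B.
\end{equation}
We now derive three relations between $h$, $A$ and $B$.

\medskip
{\bf (i)} Since $\la zPQ\ra=A$ and $\la(PQ)_z\ra=pB$, the definition of $L$
gives $L(PQ)=2A-pB$. Thus
\begin{equation}\label{one}
h'+2p=4A/B .
\end{equation}

{\bf (ii)} The definition of $L$ also turns the first two equations of
(\ref{values}) into $2\la zP^2\ra=-A'$ and $2\la zQ^2\ra=-B'$. Consequently
$zQ=P-\frac{B'}{2B}Q+R$ with $\deg R\le p-2$, and
\[
2\la zP\cdot zQ\ra=-A'-AB'/B .
\]
Also $\la(zPQ)_z\ra=\la(zP_z-pP)Q\ra=-\frac12hB$. Therefore
$L(zPQ)=-A'-AB'/B+\frac12hB$. By the second rule in (\ref{rules}), this equals
$sL(PQ)=\frac12sh'B$. Thus
\begin{equation}\label{two}
h-sh'=2(A'B+AB')/B^2 .
\end{equation}

{\bf (iii)} For any polynomials $f$ and $g$, the second rule in (\ref{rules}) gives
\[
L(fg)=f(s)L(g)+a\Bigl\la\frac{f(z)-f(s)}{z-s}\,g\Bigr\ra .
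\]
Take $f,g\in\{P,Q\}$. By orthogonality the last term vanishes, except for
$(f,g)=(P,Q)$, when it equals $aB$. So
\[
\begin{pmatrix}L(P^2)&L(PQ)\\ L(PQ)-aB&L(Q^2)\end{pmatrix}
=\begin{pmatrix}L(P)\\ L(Q)\end{pmatrix}
 \begin{pmatrix}P(s)&Q(s)\end{pmatrix}.
\]
This matrix has determinant zero, which by (\ref{values}) means
\begin{equation}\label{three}
h'(h'-2a)=4A'B'/B^2 .
\end{equation}

Differentiating (\ref{one}) gives $h''=4(A'B-AB')/B^2$. Together with
(\ref{two}), and then (\ref{one}) and (\ref{three}), this yields
\[
4(h-sh')^2-h''^2=64\,\frac AB\,\frac{A'B'}{B^2}=4(h'+2p)\,h'(h'-2a),
\]
which is (\ref{second}).

The derivative of (\ref{second}) is equation (\ref{third}) multiplied by
$2h''$. As $h$ is analytic, it remains to check that $h''\not\equiv0$. The
function $h+2ps=-2\,\mathbb E\sum(z_i-s)$ is negative on all of $\BR$, and it
is strictly increasing by (\ref{one}). So it is not affine.
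\end{pf}

\section{The expected hook product as an integral}

\begin{pf}{Proposition \ref{exact}}
The first equality in (\ref{gen}) is the definition of $P_{x,p}$. For the
second, encode the partitions $\lb\supseteq\mu$ with $p$ rows by the integers
\[
m_i=\lb_i-N+p-i,\qquad m_1>\cdots>m_p\ge0 ,
\]
so that $|\lb|=pN+\sum m_i-\binom p2$. Each column $j\le N$ has length $p$,
whence $h^\lb_{ij}=m_i+N-j+1$. The hook lengths in row $i$ of the strip are
therefore $m_i+1,\ldots,m_i+a$. By (\ref{counts}),
\begin{equation}\label{weight}
W(\lb):=\frac{f^\lb\,{\bf s}_\lb(1^p)}{|\lb|!}H(\lb)
=\frac{\Delta(m)^2}{\prod_{j=0}^{p-1}j!}\,
 \prod_{i=1}^p\frac{(m_i+a)!}{m_i!\,(N+m_i)!},
\end{equation}
and the left side of (\ref{gen}) is $\sum_\lb x^{|\lb|}W(\lb)$.

For $0\le i,j<p$ and integers $m\ge0$, set
\[
\phi_i(m)=\frac{x^{m-i}}{(m-i)!}\quad(=0\text{ if }m<i),\qquad
\psi_j(m)=\frac{(m+a)!}{(N+m-j)!}.
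\]
The ratios $x^i\phi_i/\phi_0$ and $\psi_j/\psi_0$ are monic polynomials in $m$
of degrees $i$ and $j$. By Vandermonde's formula,
\[
x^{|\lb|}W(\lb)=\frac{x^{pN}}{\prod_{j=0}^{p-1}j!}\,
 \det[\phi_i(m_k)]\det[\psi_j(m_k)] .
\]
Summing by means of (\ref{And}), with $\nu$ the counting measure, gives
\begin{equation}\label{det}
e^{px}E_{x,p}(H)=\frac{x^{pN}}{\prod_{j=0}^{p-1}j!}\,
 \det\Bigl[\sum_{m\ge0}\phi_i(m)\psi_j(m)\Bigr].
\end{equation}
Put $b_j=n-q-j-1\ge0$. Euler's beta integral reads
$\psi_j(m)=\frac1{b_j!}\int_0^1y^{m+a}(1-y)^{b_j}dy$, and
$\sum_m\phi_i(m)y^m=y^ie^{xy}$. Hence
\[
\sum_{m\ge0}\phi_i(m)\psi_j(m)=\frac1{b_j!}\int_0^1
 y^i(1-y)^{p-1-j}\cdot e^{xy}y^a(1-y)^{N-q}\,dy .
\]
Now apply (\ref{And}) from right to left. Since
$\det[y_k^i]\det[(1-y_k)^{p-1-j}]=\Delta(y)^2$, the determinant in (\ref{det})
equals $J(x)/(p!\prod_jb_j!)$. This is (\ref{gen}).
\end{pf}

\section{Words of fixed length and the chi-square limit}

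\begin{pf}{Theorem \ref{chi}}
Write $e_k=E^{pN+k,p}(H)$. For $k=0$, only $\lb=\mu$ contributes, and then
$m_i=p-i$. By (\ref{weight}) and Stirling's formula,
\begin{equation}\label{e0}
e_0=\frac{(pN)!}{p^{pN}}\prod_{j=0}^{p-1}\frac{(a+j)!}{(N+j)!}
\sim\frac{\sqrt p\,\prod_{j=1}^p(q-j)!}{(2\pi N)^{\frac{p-1}2}N^{\binom p2}}
=c_{p,q,0}\,N^{-\frac{p^2-1}2}.
\end{equation}
Next, compare the coefficients of $x^{pN+k}$ and of $x^{pN}$ in (\ref{gen}),
and substitute $y_i=t_i/N$. This gives
\[
\frac{e_k}{e_0}=\frac{(pN+k)!}{(pN)!\,(pN)^k}\cdot\frac{M_k}{k!\,M_0},
\]
where
\[
M_k=\int_{[0,N]^p}\Bigl(\sum t_i\Bigr)^k\Delta(t)^2
 \prod_{i=1}^pt_i^a\Bigl(1-\frac{t_i}N\Bigr)^{N-q}dt_i .
\]
The first factor tends to $1$. The function $(1-t/N)^{N-q}$ tends to $e^{-t}$,
and is at most $e^{-t/2}$ on $[0,N]$ once $N\ge2q$. By dominated convergence,
$M_k/M_0$ tends to the $k$-th moment of $u=\sum t_i$ under the probability
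density proportional to $\Delta(t)^2\prod t_i^ae^{-t_i}$ on $[0,\infty)^p$.

The measure $\Delta(t)^2\prod t_i^a\,dt_i$ is homogeneous of degree
$p(p-1)+pa+p=pq$. So $u$ has density proportional to $u^{pq-1}e^{-u}$, which is
the law of $\frac12Z_{2pq}$. Thus
$e_k/e_0\to\frac1{k!}E\bigl((\frac12Z_{2pq})^k\bigr)$, and the theorem follows
from (\ref{e0}) and $n\sim N$.
\end{pf}

\begin{pf}{Corollary \ref{words}}
For $q=p$, the variable $H$ is the indicator of $\lb_p\ge N$, so Theorem
\ref{chi} gives the asymptotics. Greene's theorem \cite{Stanley} states that
$d_1(\pi)=\lb_1^\top$ and $i_r(\pi)=\lb_1+\cdots+\lb_r$. In particular
$i_{p-1}(\pi)=pN+k-\lb_p$, and the two events coincide for $N\ge1$.
\end{pf}

\section{Words of Poisson length and the Gaussian limit}

\begin{pf}{Theorem \ref{main}}
By (\ref{grass}) and (\ref{gen}), the first equality in (\ref{limit}) holds
before passing to the limit. We find the asymptotics of the two factors in
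$E_{x,p}(H)=(\tilde c\,e^{-px}x^{pN})\,J(x)$.

The substitution $y_i=t_i\sqrt{2/x}$ gives
\[
J(x)=\Bigl(\frac2x\Bigr)^{\frac{pq}2}\int_{[0,\infty)^p}\Delta(t)^2
 \prod_{i=1}^pt_i^a\,g_x(t_i)\,dt_i ,
\]
where $g_x(t)=e^{t\sqrt{2x}}\bigl(1-t\sqrt{2/x}\bigr)^{N-q}$ for
$t<\sqrt{x/2}$, and $g_x(t)=0$ otherwise. From $\log(1-y)\le-y-y^2/2$ we get
\[
\log g_x(t)\le-2\,\frac{N-q-x}{\sqrt{2x}}\,t-\frac{N-q}x\,t^2 ,
\]
and for fixed $t$ the two sides differ by $O(x^{-1/2})$. So $g_x(t)$ tends to
$e^{-2st-t^2}$, and is at most $e^{(2|s|+1)t-t^2/2}$ for large $x$. By
dominated convergence and the shift $z_i=t_i+s$,
\begin{equation}\label{J}
J(x)\sim(2/x)^{\frac{pq}2}\,e^{ps^2}\,T(s).
\end{equation}

Stirling's formula gives $e^{-x}x^N/N!\sim e^{-s^2}/\sqrt{2\pi x}$. Moreover
$(n-q-i)!=(N-a-i)!\sim N!\,x^{-a-i}$. Hence
\begin{equation}\label{c}
\tilde c\,e^{-px}x^{pN}=\prod_{i=1}^p\frac{e^{-x}x^N}{i!\,(n-q-i)!}
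\sim\frac{e^{-ps^2}\,x^{pa+p^2/2}}{(2\pi)^{p/2}\prod_{i=1}^pi!}.
\end{equation}
Multiplying (\ref{J}) by (\ref{c}), we find
\[
\frac{E_{x,p}(H)}{(2x)^{pa/2}}\longrightarrow\frac{T(s)}G,\qquad
G=(2\pi)^{p/2}\,2^{-p^2/2}\prod_{i=1}^pi!\,.
\]

The monic Hermite polynomial of degree $j$ has squared norm
$\sqrt\pi\,2^{-j}j!$, so (\ref{And}) shows that
$G=\int_{\BR^p}\Delta(z)^2\prod e^{-z_i^2}dz_i$. Under Lebesgue measure on
$\HR_p$, the eigenvalues are distributed as a constant times
$\Delta(z)^2\prod dz_i$ \cite{Mehta}. Thus $T(s)/G$ is the ratio of matrix
integrals in (\ref{limit}). Finally,
\[
\frac{T(s)}G=c\,\exp\int_0^sh(y)\,dy,\qquad c=\frac{T(0)}G,\qquad h=\frac{T'}T,
\]
and (\ref{P4}) is equation (\ref{third}) with $a=q-p$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ABvM} M. Adler, A. Borodin and P. van Moerbeke, {\em Expectations of
hook products on large partitions and the chi-square distribution}, Forum
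Math. {\bf 19} (2007); arXiv:math/0409554.

\bibitem{AvM} M. Adler and P. van Moerbeke, {\em Integrals over Grassmannians
and random permutations}, Adv. Math. {\bf 181} (2004), 190--249;
arXiv:math/0110281.

\bibitem{BVA} L. Boelen and W. Van Assche, {\em Discrete Painlev\'e equations
for recurrence coefficients of semiclassical Laguerre polynomials}, Proc.
Amer. Math. Soc. {\bf 138} (2010), 1317--1331.

\bibitem{CF} Y. Chen and M. V. Feigin, {\em Painlev\'e IV and degenerate
Gaussian unitary ensembles}, J. Phys. A {\bf 39} (2006);
arXiv:math-ph/0606064.

\bibitem{CJ} P. A. Clarkson and K. Jordaan, {\em The relationship between
semiclassical Laguerre polynomials and the fourth Painlev\'e equation},
Constr. Approx. {\bf 39} (2014), 223--254.

\bibitem{FVZ} G. Filipuk, W. Van Assche and L. Zhang, {\em The recurrence
coefficients of semi-classical Laguerre polynomials and the fourth Painlev\'e
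equation}, J. Phys. A {\bf 45} (2012), 205201.

\bibitem{FW} P. J. Forrester and N. S. Witte, {\em Application of the
$\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII
and the GUE}, Comm. Math. Phys. {\bf 219} (2001), 357--398.

\bibitem{Johansson} K. Johansson, {\em Discrete orthogonal polynomial
ensembles and the Plancherel measure}, Ann. of Math. {\bf 153} (2001),
259--296.

\bibitem{Magnus} A. P. Magnus, {\em Painlev\'e-type differential equations for
the recurrence coefficients of semi-classical orthogonal polynomials}, J.
Comput. Appl. Math. {\bf 57} (1995), 215--237.

\bibitem{Mehta} M. L. Mehta, {\em Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{MC} C. Min and Y. Chen, {\em Painlev\'e IV, Chazy II, and asymptotics
for recurrence coefficients of semi-classical Laguerre polynomials and their
Hankel determinants}, arXiv:2208.05883.

\bibitem{Stanley} R. P. Stanley, {\em Enumerative Combinatorics}, vol.~2,
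Cambridge University Press, 1999, Chapter 7 and its Appendix 1.

\bibitem{Szego} G. Szeg\H o, {\em Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc., 1975.

\bibitem{TW} C. A. Tracy and H. Widom, {\em Fredholm determinants,
differential equations and matrix models}, Comm. Math. Phys. {\bf 163} (1994),
33--72.

\bibitem{TWwords} C. A. Tracy and H. Widom, {\em On the distributions of the
lengths of the longest monotone subsequences in random words}, Probab. Theory
Related Fields {\bf 119} (2001), 350--380.

\end{thebibliography}

\end{document}
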